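\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Limit measures of the first eigenfunction on the recurrent set of a
dynamical system: a proof by energy identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Holcman and Kupka on the
semi-classical limits of the first eigenfunction of a drift-diffusion operator
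on a compact manifold, when the recurrent set of the drift consists of
hyperbolic points, cycles and Diophantine tori. The three kinds of components
are treated together. Two integrations by parts and the maximum principle give
the support of the limit measures, their densities and the limit of the first
eigenvalue. Neither large deviations nor Kifer's theorem is used.

The original statement needs two corrections. The density on a component is
the square of the solution of the transport equation, taken with respect to
the induced volume. The rule that favors components of higher dimension holds
when such a component is charged, that is, when the weighted eigenfunction is
comparable near it to its global maximum. We prove the rule in this form, and
show by an example on the sphere that positive mass alone is not enough.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a particle on a compact manifold which is carried by a vector field,
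perturbed by a weak noise, and killed at a rate depending on its position. Its
probability of surviving for a long time is governed by the first eigenvalue
and the first eigenfunction of an elliptic operator. When the noise
disappears, the recurrent sets of the field compete. One would like to know
which of them are selected, and how the eigenfunction is distributed along
them.

\subsection{The eigenvalue problem}

Let $(V,g)$ be a compact connected Riemannian manifold of dimension $m$,
without boundary, and let $\Delta_g=-\dv\nabla$. All data are $C^\infty$.
Given a vector field $b$, a function $c$ and $\e>0$, the Krein--Rutman theorem
provides a simple real eigenvalue $\lambda_\e$ and a function $u_\e>0$ such
that
\begin{equation}\label{eigen}
L_\e u_\e:=\e\Delta_g u_\e+\langle b,\nabla u_\e\rangle+cu_\e=\lambda_\e u_\e .
\end{equation}
Evaluating (\ref{eigen}) at the extrema of $u_\e$ gives
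$\min c\le\lambda_\e\le\max c$.

\subsection{Earlier work on the eigenvalue}

Kifer \cite{Kifer} identified the limit of $\lambda_\e$ with a topological
pressure when the recurrent set is hyperbolic. For points and cycles in a
Euclidean domain, Piatnitski, A.~Rybalko and V.~Rybalko
\cite{PR,PRR1,PRR2} obtained the limit, together with asymptotics of $u_\e$,
from viscosity solutions, Riccati equations and blow-up arguments.
Raqu\'epas \cite{Raq} treated a related problem near critical points with
quadratic models and the Protter--Weinberger principle.

\subsection{Earlier work on the eigenfunction}

Holcman and Kupka \cite{HK1} proposed to study the measures
$e^{-\cL/\e}u_\e^2\,dV_g$, where $\cL$ is a suitable Lyapunov function, and
showed that their normalized limits are carried by the recurrent set. In
\cite[Theorem 1]{HK}, announced in \cite{HKnote}, they described these limits
on points, cycles and two-dimensional tori. Their proof solves a blown-up
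equation by means of Kolmogorov's kernel and Tikhonov's uniqueness theorem. It
then needs hypoelliptic estimates for convergence, and a pointwise Gaussian
bound, obtained from the Feynman--Kac formula by a Laplace expansion on path
space. We know of no other proof that covers the tori.

We give a proof in which none of these steps is needed. Informally, the
result is the following.

\begin{quote}\bf\em
Every limit measure is carried by the components where the topological
pressure is attained, and on each of them it is explicit up to a constant
factor. A charged component leaves no mass to components of lower dimension.
\end{quote}

\subsection{Notations and assumptions}\label{notat}

We write $\cR$ for the recurrent set of $b$, $r$ for the distance to $\cR$,
and $\T^d=\R^d/\Z^d$. The letters $C$ and $\kappa$ denote positive constants
independent of $\e$. We make three assumptions.

\medskip\noindent
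I) The set $\cR$ is a finite disjoint union of points, cycles and
two-dimensional tori. Near a component $K$ of dimension $d$ there are
coordinates $(x,\theta)$, with $x$ in a ball of $\R^n$, $n=m-d$, and
$\theta\in\T^d$, in which $K=\{x=0\}$ and
\[
g=dx^2+g_K\ \hbox{ along }K,\qquad
b=\big(Bx+O(|x|^2)\big)\cdot\p_x+\big(k+O(|x|)\big)\cdot\p_\theta .
\]
Here $g_K$ is the induced metric, $k\in\R^d$ is constant, and $B$ is a
constant matrix whose eigenvalues $\beta_1,\dots,\beta_n$ have nonzero real
parts. For a point there is no variable $\theta$.

\medskip\noindent
II) For some $\alpha>0$, $|k\cdot j|\ge\kappa|j|^{-\alpha}$ for all
$j\in\Z^d\setminus\{0\}$. This is automatic for a cycle, where $k$ is the
inverse of the period.

\medskip\noindent
III) We are given a \emph{special Lyapunov function} $\cL$. By this we mean
that near each $K$,
\[
\cL=\cL(K)+\langle Ax,x\rangle+O(|x|^3)
\]
with $A$ a constant symmetric matrix, and that $\Psi_\cL\ge\kappa r^2$ on $V$,
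where for any function $F$
\[
\Psi_F=\tfrac12\langle b,\nabla F\rangle-\tfrac14|\nabla F|^2 .
\]

These assumptions follow from those of \cite[Section 1.1]{HK}, once two
misprints there are corrected. The exponent in the small divisor condition
must be negative, with $j$ ranging over nonzero integer vectors. Also, the
positivity of $\Psi_\cL$ forces $d\cL(b)>0$ outside $\cR$. We shall not need
the orthogonality of the stable and unstable spaces assumed in \cite{HK}, nor
any transversality.

\subsubsection*{The topological pressure}

For each component we put
\[
\langle c\rangle_K=\int_{\T^d}c(0,\theta)\,d\theta,\qquad
\Lambda(K)=\langle c\rangle_K-\sum_{i}\min(0,\operatorname{Re}\beta_i),\qquad
\Lambda_0=\min_K\Lambda(K).
\]
The number $\Lambda(K)$ is the one in \cite[Propositions 2 and 6]{HK}. With
the usual sign convention the pressure of $K$ is $-\Lambda(K)$; this is the
formula of \cite[Section 1.1]{HK} for the potential $-c$, as befits a killing
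term. Thus \emph{the topological pressure is attained at $K$} when
$\Lambda(K)=\Lambda_0$.

\subsubsection*{The transport equation}

By II, a distribution on $\T^d$ annihilated by $k\cdot\p_\theta$ has no
nonzero Fourier mode, hence is constant. Also by II, the series
$\sum_{j\ne0}\hat c_j(2\pi i\,k\cdot j)^{-1}e^{2\pi i j\cdot\theta}$, formed
with the Fourier coefficients of $c(0,\cdot)$, converges in $C^\infty$. Taking
the exponential of its opposite, we see that
\begin{equation}\label{transport}
k\cdot\p_\theta f+c(0,\theta)f=\langle c\rangle_K\,f
\end{equation}
has a unique positive smooth solution $f_K$ with maximum $1$. For a point,
$f_K=1$. For a cycle $t\mapsto\Gamma(t)$, $f_\Gamma$ is proportional to
$\exp\{-\int_0^t(c(\Gamma(s))-\langle c\rangle_\Gamma)\,ds\}$. Finally,
$\sigma_K$ denotes the volume of $g_K$: the Dirac mass, the arclength or the
area.

\subsection{Limit measures and charged components}

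We normalize $u_\e$ so that
\[
v_\e=e^{-\cL/2\e}u_\e\quad\hbox{satisfies}\quad\int_Vv_\e^2\,dV_g=1,
\]
and we set $\mu_\e=v_\e^2\,dV_g$, $\bar v_\e=\max_Vv_\e$ and
$\Omega=b-\nabla\cL$.

\begin{Defi}
A \emph{limit measure} is a weak limit of $\mu_\e$ along a sequence $\e\to0$.
\end{Defi}

Fix disjoint compact neighborhoods $U_K$ of the components. Since $\Omega=b$
on $\cR$, we may take them so small that $\Omega$ has no zero in $U_K$ unless
$K$ is a point. The next notion is that of \cite[Definition 3]{HK}.

\begin{Defi}
A sequence $\e\to0$ \emph{charges} $K$ if
$\liminf\,(\max_{U_K}v_\e)/\bar v_\e>0$ along it.
\end{Defi}

\section{Main results}

\begin{theorem}\label{main}
Assume I--III, and let $\mu_\e\to\mu$ along a sequence $\e\to0$.
\begin{enumerate}
\item There are constants $c_K\ge0$ such that
\[
\mu=\sum_Kc_K\,f_K^2\,\sigma_K .
\]
In particular, on a cycle or a torus, $\mu$ is absolutely continuous with
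respect to the invariant probability measure $d\theta$.
\item If the sequence charges a torus, then $c_K=0$ for all cycles and all
points. If it charges a cycle, then $c_K=0$ for all points.
\item If the topological pressure is not attained at $K$, then $c_K=0$.
Moreover $\lambda_\e\to\Lambda_0$ as $\e\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{example}
There are data satisfying I--III on the round sphere $S^2$, with $b$
Morse--Smale and $c\ge1$, for which the set of limit measures is
\[
\Big\{t\,\delta_P+(1-t)\frac{\sigma_\Gamma}{2\pi}\ :\ 0\le t\le1\Big\},
\]
where $P$ is a critical point and $\Gamma$ a cycle. On $S^2\times\T^1$ there
are data for which a cycle and a torus share the mass in the same way.
\end{theorem}

\noindent\textbf{Remarks.} Theorem \ref{main} is \cite[Theorem 1]{HK}, part by
part, with two corrections. Neither can be avoided.

(a) The statement in \cite{HK} has $f_K\,d\theta$ in place of
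$f_K^2\sigma_K$. The square does appear in the computations there
(Section 4.4 and Proposition 9). The need for $\sigma_K$ is already visible
for constant $c$, when $u_\e$ is constant and Laplace's method applies. If $K$
is the only minimizer of $\Lambda$, Theorem \ref{main} determines $\mu$
completely, so no other density is possible.

(b) Part 2 is printed in \cite{HK} with the hypothesis $c_K>0$ in place of
``$K$ is charged''. By Theorem \ref{example}, both of its assertions are false
in that form. The arguments of \cite{HK} do start from a charged component
(Section 4.5, Remark 1 after Theorem 6, and the proof of Proposition 9), and
this is the rule we prove. It yields the printed rule for every sequence that
charges the components on which its limit has mass. Theorem \ref{example} also
shows that the weights need not be unique, a question left open in \cite{HK}.

\subsection{Description of the method}

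A first energy identity shows that $\mu_\e$ lives within distance
$O(\sqrt\e)$ of $\cR$. Near a component we dilate the normal variable and
divide $u_\e$ by an explicit solution of the limiting equation. The quotient
$h_\e$ almost solves an Ornstein--Uhlenbeck equation, whose invariant density
$\rho$ is a Gaussian. The maximum principle gives
$\lambda:=\lim\lambda_\e\le\Lambda(K)$.

We do not prove that $h_\e$ converges. We take instead a weak limit $\nu$ of
the measures $h_\e^2$ and test its equation against $\rho$. This second energy
identity says that the limiting energy of $h_\e$ and
$(\Lambda(K)-\lambda)\int\rho\,d\nu$, both nonnegative, have sum zero. So the
energy vanishes, $\nu$ is invariant under the flow, and $\nu$ is a multiple of
Lebesgue measure. The one point needing care is that $\int\rho\,d\nu<\infty$.
It follows from the concavity of $\Psi_F$ in $\nabla F$, which allows us to
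change the Hessian of $\cL$ along $K$.

The weight $\cL$, the scaling and the Ornstein--Uhlenbeck model come from
\cite{HK1,HK}. The first identity and the use of truncated weights go back to
Agmon \cite{Agmon}. The second is a form of the relative entropy identity
\cite{MMP}. Riccati and Lyapunov matrices serve to build comparison functions
in \cite{PR,PRR2,Raq}. Theorem \ref{example} exploits the sensitivity of a
double well to small perturbations \cite{JMS,Simon}. Apart from standard facts
on elliptic operators, the only result we quote is the local bound for
parabolic subsolutions, which is needed for part 2 alone.

\section{Weighted estimates near the recurrent set}

\subsection{Rate of concentration}

For a smooth function $F$ on $V$, equation (\ref{eigen}) for
$w=e^{-F/2\e}u_\e$ reads
\begin{equation}\label{gauge}
\e\Delta_gw+\langle b-\nabla F,\nabla w\rangle
+\Big(c+\frac{\Delta_gF}{2}+\frac{\Psi_F}{\e}\Big)w=\lambda_\e w .
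\end{equation}

\begin{lem}\label{tight}
If $\Psi_F\ge\kappa r^2$ on $V$, then for all $R,\e>0$,
\[
\int_{\{r>R\sqrt\e\}}w^2\,dV_g\le\frac{C}{R^2}\int_Vw^2\,dV_g .
\]
\end{lem}

\begin{proof}
Multiply (\ref{gauge}) by $w$ and integrate. The terms in $\Delta_gF$ cancel,
leaving
\[
\int_V\Big(\e|\nabla w|^2+\frac{\Psi_F}{\e}w^2\Big)dV_g
=\int_V\Big(\lambda_\e-c+\frac{\dv b}{2}\Big)w^2\,dV_g\le C\int_Vw^2\,dV_g .
\]
On $\{r>R\sqrt\e\}$ we have $\Psi_F/\e\ge\kappa R^2$.
\end{proof}

\subsection{Changing the Lyapunov function}

\begin{lem}\label{change}
Let $F_0$ be a smooth function near a component $K$, with
$F_0=\cL+O(|x|^2)$ and $\Psi_{F_0}\ge\kappa|x|^2$. Then $K$ has a neighborhood
$U$ such that $\int_Ue^{-F_0/\e}u_\e^2\,dV_g\le C$ for all $\e$.
\end{lem}

\begin{proof}
Let $0\le\chi\le1$ be a cutoff function equal to $1$ near $K$, supported in a
tube which meets no other component and in which both $\Psi_\cL$ and
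$\Psi_{F_0}$ are at least $\kappa r^2$. Let $\tau:\R\to[-1,1]$ be smooth, with
$0\le\tau'\le1$ and $\tau(t)=t$ near $0$. For $0<\eta<1$ put
\[
F=\cL+\eta\,\chi\,\tau\Big(\frac{F_0-\cL}{\eta}\Big).
\]
Then $F=F_0$ in a neighborhood $U$ of $K$, $|F-\cL|\le Cr^2$ on $V$, and
\[
\nabla F=(1-s)\nabla\cL+s\nabla F_0+\eta\,\tau\,\nabla\chi,\qquad
s=\chi\tau'\in[0,1].
\]
The function $p\mapsto\frac12\langle b,p\rangle-\frac14|p|^2$ is concave, so
$\Psi_F\ge\kappa r^2-C\eta|\nabla\chi|$. Since $r$ is bounded below on the
support of $\nabla\chi$, we can fix $\eta$ so that
$\Psi_F\ge\frac\kappa2r^2$. By Lemma \ref{tight}, for some $R$ independent of
$\e$,
\[
\int_Ve^{-F/\e}u_\e^2\,dV_g\le2\int_{\{r\le R\sqrt\e\}}e^{-F/\e}u_\e^2\,dV_g
\le2e^{CR^2}\int_Ve^{-\cL/\e}u_\e^2\,dV_g=2e^{CR^2}.\qedhere
\]
\end{proof}

\section{Concentration near points, cycles and tori}

In Sections \ref{model}--\ref{proofs} we fix a component $K$ and a sequence
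$\e\to0$ along which $\lambda_\e$ has a limit $\lambda$. We write $f=f_K$ and
$\Lambda=\Lambda(K)$.

\subsection{The blown-up equation}\label{model}

\begin{lem}\label{matrices}
There are a symmetric matrix $S$ and a symmetric positive definite matrix $N$
such that, with $E=B+S$,
\begin{align}
SB+B^TS+S^2&=0,&\tr S&=-2\textstyle\sum_i\min(0,\operatorname{Re}\beta_i),
\label{ricS}\\
NE+E^TN&=N^2,&\tr N&=2\tr E .\label{ricN}
\end{align}
\end{lem}

\begin{proof}
In an orthonormal basis whose last vectors span the unstable space,
$B=\left(\begin{smallmatrix}B_s&0\\ *&B_u\end{smallmatrix}\right)$, with the
spectra of $B_s$ and $B_u$ in the left and right half-planes. The matrix
$M=\int_0^\infty e^{tB_s}e^{tB_s^T}dt$ satisfies $B_sM+MB_s^T=-I$, that is,
\[
B_s+M^{-1}=-MB_s^TM^{-1}.
\]
Hence $S=\left(\begin{smallmatrix}M^{-1}&0\\0&0\end{smallmatrix}\right)$
satisfies (\ref{ricS}), and the spectrum of $E$ lies in the open right
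half-plane. Define $N^{-1}=\int_0^\infty e^{-tE}e^{-tE^T}dt$. Then
$EN^{-1}+N^{-1}E^T=I$, so $E+N^{-1}E^TN=N$, which gives (\ref{ricN}).
\end{proof}

We use the variables $(y,\theta)$, where $x=\sqrt\e\,y$, and we put
\[
\psi(y)=e^{-\langle Sy,y\rangle/4},\qquad Q(y)=\langle Ny,y\rangle,\qquad
\rho(y)=e^{-Q(y)/4},\qquad \Delta_y=-\textstyle\sum_i\p_{y_i}^2 .
\]
In these variables the second order coefficients of $-L_\e$ are the entries
of $g^{-1}(\sqrt\e y,\theta)$, multiplied by $1$, $\sqrt\e$ or $\e$ according
to the number of derivatives in $\theta$. By assumption I, all the
coefficients of $L_\e$ converge in $C^\infty_{loc}(\R^n\times\T^d)$ to those
of
\[
L_0=\Delta_y+By\cdot\p_y+k\cdot\p_\theta+c(0,\theta).
\]
By (\ref{ricS}), $(\Delta_y+By\cdot\p_y)\psi=\frac12(\tr S)\psi$. Together
with (\ref{transport}) this gives $L_0(f\psi)=\Lambda f\psi$.

Define the positive function $h_\e$ by
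\begin{equation}\label{defh}
u_\e(\sqrt\e\,y,\theta)=\e^{-n/4}e^{\cL(K)/2\e}\,f(\theta)\psi(y)\,h_\e(y,\theta).
\end{equation}
Equation (\ref{eigen}) becomes
\begin{equation}\label{eqh}
\cA_\e h_\e=q_\e h_\e,\qquad\hbox{where}\quad
\cA_\e h=\frac{L_\e(f\psi h)-hL_\e(f\psi)}{f\psi},\quad
q_\e=\lambda_\e-\frac{L_\e(f\psi)}{f\psi}.
\end{equation}
The operator $\cA_\e$ has the same second order part as $L_\e$ and no term of
order zero. We have $q_\e\to\lambda-\Lambda$ locally uniformly, and the
coefficients of $\cA_\e$ converge in $C^\infty_{loc}$ to those of
\[
\cA=\Delta_y+Ey\cdot\p_y+k\cdot\p_\theta .
\]
Let a star denote the formal adjoint for $dy\,d\theta$. By (\ref{ricN}),
\begin{equation}\label{Qrho}
\cA Q=|Ny|^2-2\tr N,\qquad
\cA^*\rho=\Big(\frac{\tr N}{2}-\frac{|Ny|^2}{4}-\tr E
+\frac{\langle Ey,Ny\rangle}{2}\Big)\rho=0 .
\end{equation}

\subsection{Statement of the two propositions}

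\begin{prop}\label{upper}
We have $\lambda\le\Lambda$.
\end{prop}

\begin{prop}\label{blowup}
There are a subsequence and a constant $a_K\ge0$ such that
$h_\e^2\,dy\,d\theta\to a_K\,dy\,d\theta$ against continuous functions with
compact support in $\R^n\times\T^d$. If $a_K>0$, then $\lambda=\Lambda$.
\end{prop}

\subsection{Proofs of the propositions}\label{proofs}

\begin{proof}[Proof of Proposition \ref{upper}]
Suppose that $\lambda>\Lambda$, and consider $\zeta=R-Q$ on the compact set
$D=\{Q\le R\}\times\T^d$. By (\ref{Qrho}), $\cA\zeta=2\tr N-|Ny|^2$ is
negative outside a compact set independent of $R$, and on that set
$\zeta\ge R-C$. We can therefore fix $R$ so that
$\cA\zeta<(\lambda-\Lambda)\zeta$ on $D$. For small $\e$ it follows that
$\cA_\e\zeta<q_\e\zeta$ on $D$.

Let $t=\max_D\zeta/h_\e>0$. Since $\zeta=0$ on $\p D$, the nonnegative
function $th_\e-\zeta$ vanishes at an interior point. At this minimum,
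\[
0\ge\cA_\e(th_\e-\zeta)>q_\e(th_\e-\zeta)=0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blowup}]
\emph{Step 1: a weak limit.} Let
$F_0=\cL(K)+\frac14\langle(N-2S)x,x\rangle$. Up to $O(|x|^3)$,
\[
\Psi_{F_0}=\tfrac14\langle Ex,Nx\rangle-\tfrac1{16}|Nx|^2
-\tfrac14\big(2\langle Bx,Sx\rangle+|Sx|^2\big)=\tfrac1{16}|Nx|^2
\]
by (\ref{ricS}) and (\ref{ricN}). So Lemma \ref{change} applies to $F_0$.
Writing $dV_g=J(x,\theta)\,dx\,d\theta$, we get from (\ref{defh})
\[
e^{-F_0/\e}u_\e^2\,dV_g=f^2J(\sqrt\e y,\theta)\,\rho\,h_\e^2\,dy\,d\theta .
\]
Hence $\limsup\int_{|y|\le R}\rho h_\e^2\,dy\,d\theta\le C$, with $C$
independent of $R$. Along a subsequence, $h_\e^2\,dy\,d\theta$ converges to a
Radon measure $\nu$ on $\R^n\times\T^d$, and
\begin{equation}\label{finite}
\int\rho\,d\nu<\infty .
\end{equation}

\emph{Step 2: the energy vanishes.} By (\ref{eqh}),
\[
\cA_\e(h_\e^2)=2q_\e h_\e^2-2e_\e ,
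\]
where $e_\e$ is the squared $g$-norm of the covector with components
$(\p_yh_\e,\sqrt\e\,\p_\theta h_\e)$. In particular
$e_\e\ge\kappa|\p_yh_\e|^2$. For $\varphi\in C_c^\infty(\R^n\times\T^d)$, the
functions $\cA_\e^*\varphi$ converge uniformly to $\cA^*\varphi$ and are
supported in a fixed compact set. Integrating by parts, we obtain
\begin{equation}\label{identity}
2\lim\int\varphi\,e_\e\,dy\,d\theta+2(\Lambda-\lambda)\int\varphi\,d\nu
=-\int\cA^*\varphi\,d\nu .
\end{equation}
Take $\varphi=\rho\chi_R$, where $R\ge1$, $\chi_R(y)=\chi(y/R)$, and
$\chi\ge0$ is a cutoff function equal to $1$ on the unit ball. Since
$\cA^*\rho=0$,
\[
|\cA^*\varphi|=\rho\,\big|\Delta_y\chi_R+\langle(N-E)y,\p_y\chi_R\rangle\big|
\le C\rho\,\mathbf 1_{\{|y|\ge R\}} .
\]
By (\ref{finite}), the right side of (\ref{identity}) tends to $0$ as
$R\to\infty$. By Proposition \ref{upper}, both terms on the left are
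nonnegative. As $\varphi=\rho$ on $\{|y|\le R\}$, we conclude that
\[
e_\e\to0\ \hbox{ in }L^1_{loc},\qquad(\Lambda-\lambda)\,\nu=0 .
\]

\emph{Step 3: identification of $\nu$.} By the Cauchy--Schwarz inequality,
$\p_y(h_\e^2)=2h_\e\p_yh_\e$ tends to $0$ in $L^1_{loc}$. Thus $\p_y\nu=0$,
and $\nu=dy\otimes\nu'$ for a measure $\nu'$ on $\T^d$. Identity
(\ref{identity}) now says that $\cA\nu=0$, which reduces to
$k\cdot\p_\theta\nu'=0$. By assumption II, $\nu'=a_K\,d\theta$. Finally
$(\Lambda-\lambda)a_K=0$ by Step 2.
\end{proof}

\subsection{The limit measures}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 3]
Pass to a subsequence along which $\lambda_\e\to\lambda$ and Proposition
\ref{blowup} holds for every component. Near $K$, by (\ref{defh}),
\[
\mu_\e=e^{-(\cL(\sqrt\e y,\theta)-\cL(K))/\e}\,\psi^2f_K^2\,
J(\sqrt\e y,\theta)\,h_\e^2\,dy\,d\theta .
\]
The exponential factor tends to $e^{-\langle Ay,y\rangle}$ locally uniformly,
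and $J(0,\theta)\,d\theta=d\sigma_K$. So for $\varphi\in C(V)$ and $R>0$,
\[
\int_{\{|x|\le R\sqrt\e\}}\varphi\,d\mu_\e\ \longrightarrow\
c_K(R)\int_K\varphi f_K^2\,d\sigma_K,\qquad
c_K(R)=a_K\int_{|y|\le R}e^{-\langle Ay,y\rangle}\psi^2\,dy .
\]
The numbers $c_K(R)$ increase with $R$ and are bounded, as $\varphi=1$ shows.
Let $c_K$ be their limit. By Lemma \ref{tight} with $F=\cL$, the complement of
the union of these tubes has mass at most $CR^{-2}$. Letting $R\to\infty$
proves part 1.

By Proposition \ref{upper}, $\lambda\le\Lambda_0$. If $c_K>0$, then $a_K>0$
and $\lambda=\Lambda(K)$, so $\Lambda(K)=\Lambda_0=\lambda$. This happens for
at least one $K$, because $\mu(V)=1$. Since every sequence $\e\to0$ has a
subsequence along which $\mu_\e$ converges, $\lambda_\e\to\Lambda_0$.
\end{proof}

\subsection{The size of $\bar v_\e$ and the rule on dimensions}

We use the following classical bound for parabolic subsolutions
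(\cite{Moser}; see \cite[Chapter VI]{Lieb} for lower order terms). Let
$W(t,\xi)\ge0$ be smooth on $Z=[-T,0]\times\{\xi\in\R^m:|\xi|\le1\}$, and
suppose that
\[
\p_tW-\dv(a\nabla W)+\beta\cdot\nabla W\le C_0W,
\]
where $a(t,\xi)$ is symmetric, $C_0^{-1}I\le a\le C_0I$ and
$|\beta(t,\xi)|\le C_0$. Then
\begin{equation}\label{moser}
W(0,0)^2\le C(m,T,C_0)\int_ZW^2\,d\xi\,dt .
\end{equation}

\begin{lem}\label{sup}
Suppose that $\mu_\e\to\mu$ and $z_\e\to z_0\in V$, with $\Omega(z_0)\ne0$. If
$\gamma$ is a sufficiently short closed arc of the trajectory of $\Omega$
ending at $z_0$, then
\[
\limsup\e^{(m-1)/2}v_\e(z_\e)^2\le C_\gamma\,\mu(\gamma).
\]
\end{lem}

\begin{proof}
Since $\Psi_\cL\ge0$, equation (\ref{gauge}) gives
$\e\Delta_gv_\e+\langle\Omega,\nabla v_\e\rangle\le Cv_\e$. Choose coordinates
$z$ near $z_0$ in which $\Omega$ is the first basis vector $e_1$, so that
$\gamma=z_0+[-T,0]e_1$. The function
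\[
W(t,\xi)=v_\e(z_\e+te_1+\sqrt\e\,\xi)
\]
satisfies the above inequality, with $a=g^{-1}$, $\beta=O(\sqrt\e)$ and $C_0$
independent of $\e$. Let $\gamma_\e$ be the closed $\sqrt\e$-neighborhood of
$z_\e+[-T,0]e_1$. A given point lies within $\sqrt\e$ of $z_\e+te_1$ only for
$t$ in an interval of length at most $2\sqrt\e$. So (\ref{moser}) and Fubini's
theorem give
\[
v_\e(z_\e)^2\le C\e^{-m/2}\int_{-T}^0\int_{|z-z_\e-te_1|\le\sqrt\e}
v_\e^2\,dz\,dt\le C\e^{-(m-1)/2}\mu_\e(\gamma_\e).
\]
Every closed neighborhood of $\gamma$ contains $\gamma_\e$ for small $\e$,
hence $\limsup\mu_\e(\gamma_\e)\le\mu(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
Let $K$ be a charged cycle or torus, and let $z_\e$ maximize $v_\e$ on $U_K$.
Along a subsequence $z_\e\to z_0\in U_K$, and $\bar v_\e\le Cv_\e(z_\e)$.
Apply Lemma \ref{sup} with an arc $\gamma$ that meets no other component. We
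get $\bar v_\e^2=O(\e^{-(m-1)/2})$. If $K$ is a torus, the smooth arc $\gamma$
meets it in a set of zero area. Then $\mu(\gamma)=0$ by part 1, and
$\bar v_\e^2=o(\e^{-(m-1)/2})$.

In both cases $\e^{(m-d')/2}\bar v_\e^2\to0$ for every integer $d'<\dim K$.
If $K'$ is a component of such a dimension $d'$, Lemma \ref{tight} gives, for
each $R$ and small $\e$,
\[
\mu_\e(U_{K'})\le C_R\,\e^{(m-d')/2}\bar v_\e^2+CR^{-2}.
\]
Letting $\e\to0$ and then $R\to\infty$, we obtain $\mu(K')=0$.
\end{proof}

\section{Coexistence of components of different dimensions}

This section proves Theorem \ref{example}. It is not needed for Theorem
\ref{main}.

\subsection{The example}

On the unit sphere let $z$ be the height, and let $\p_\theta$ generate the
rotation of period $1$ about the vertical axis. Put
\[
\cL=z^2(1-z),\qquad b=\nabla\cL+\p_\theta .
\]
The function $\cL$ is nonnegative and vanishes exactly at the north pole $P$
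and on the equator $\Gamma$. Its other critical sets are the south pole and
the circle $z=2/3$, which are local maxima. All four are nondegenerate in the
normal directions. Thus $b$ is a Morse--Smale field for which $P$ and $\Gamma$
are repelling and the other two components are attracting. Since
$\Psi_\cL=\frac14|\nabla\cL|^2$, assumptions I--III hold. So do the additional
conditions of \cite[Section 1.1]{HK}, with $\Pi_s=4I$ and $\Pi_u=4I$ in the
notation used there.

Let $X_0$ be the set of smooth rotation invariant functions $p\ge0$ that
vanish near $P\cup\Gamma$. Its closure $X$ in $C^\infty(S^2)$ is a complete
metric space. We take $c=1+p$ with $p\in X$. Then
$\Lambda(P)=\Lambda(\Gamma)=1$, while $\Lambda>1$ on the attracting
components. By Theorem \ref{main}, each limit measure has the form
$t\delta_P+(1-t)\sigma_\Gamma/2\pi$, where $t$ is the corresponding limit of
\[
\omega(p,\e)=\mu_\e(\{z>1/2\}).
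\]

By uniqueness $u_\e$ is rotation invariant. It is therefore the ground state
of the operator $\e\Delta_g+\langle\nabla\cL,\nabla\cdot\rangle+c$, which is
self-adjoint in $L^2(e^{-\cL/\e}dV_g)$. Hence $u_\e$ achieves the minimum in
\begin{equation}\label{rayleigh}
\lambda_\e-1=\min_{w\ne0}
\frac{\int(\e|\nabla w|^2+pw^2)e^{-\cL/\e}\,dV_g}{\int w^2e^{-\cL/\e}\,dV_g}.
\end{equation}
Since the eigenvalue is simple, $\omega$ is continuous on
$X\times(0,\infty)$.

\begin{lem}\label{dense}
For $t=0$ and for $t=1$, the set of $p\in X$ with
$\lim_{\e\to0}\omega(p,\e)=t$ is dense in $X$.
\end{lem}

\begin{proof}
Let $\{K,K'\}=\{P,\Gamma\}$ and $p_0\in X_0$. Choose a cutoff function $\chi$
equal to $1$ near $K$, whose support avoids $K'$ and the support of $p_0$. For
some $\eta>0$ we have $\cL\ge2\eta$ on the support of $\nabla\chi$. Choose a
cap or a band $U$ around $K'$, disjoint from the support of $\chi$, on which
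$\cL\le\eta$. Let $p$ be obtained by adding to $p_0$ a nonzero element of
$X_0$ supported in $U$, as small as we please.

With $w=\chi$, the numerator in (\ref{rayleigh}) is at most $Ce^{-2\eta/\e}$
and the denominator is at least $\kappa\e$, for $\e\le1$. So
$\lambda_\e-1\le C\e^{-1}e^{-2\eta/\e}$. Since $U$ is connected and $p\ge0$
does not vanish identically on it, Poincar\'e's inequality gives
\[
\mu_\e(U)\le\int_Uu_\e^2\,dV_g\le C\int_U(|\nabla u_\e|^2+pu_\e^2)\,dV_g
\le C\e^{-1}e^{\eta/\e}(\lambda_\e-1)\longrightarrow0 .
\]
Thus every limit measure for this $p$ is carried by $K$.
\end{proof}

\subsection{Proof of Theorem \ref{example}}

For $t\in\{0,1\}$ and $j\ge1$, consider the set of $p\in X$ such that
$|\omega(p,\e)-t|<1/j$ for some $\e<1/j$. It is open by continuity and dense
by Lemma \ref{dense}. By Baire's theorem some $p$ belongs to all these sets.
For this $p$, $\liminf_{\e\to0}\omega=0$ and $\limsup_{\e\to0}\omega=1$. By the
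intermediate value theorem, every $t\in[0,1]$ is a limit of $\omega(p,\e)$
along a sequence $\e\to0$. This proves the first assertion.

On $S^2\times\T^1$ take the product metric, the same functions $\cL$ and $c$,
and the field $b+\sqrt2\,\p_{\theta'}$, where $\theta'$ is the new variable.
The poles become cycles, and the cycles become tori with $k=(1,\sqrt2)$, so
I--III hold. The first eigenfunction does not depend on $\theta'$. The limit
measures are therefore the products of the previous ones with $d\theta'$, and
the cycle $P\times\T^1$ shares the mass with the torus
$\Gamma\times\T^1$.\qed

\section{Final remarks and open questions}

The proofs of parts 1 and 3 of Theorem \ref{main} never use $d\le2$. They
apply unchanged to tori of any dimension satisfying I--III.

The auxiliary pointwise statements of \cite{HK} (uniform convergence of the
blown-up functions, their Gaussian decay, and the expression of the weights in
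terms of local maxima) are not part of the main theorem. We have neither used
nor reproved them.

The potential in Theorem \ref{example} is constant to infinite order along
$P\cup\Gamma$, and is not analytic. We do not know whether the weights $c_K$
are unique for real analytic data.

\end{document}
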